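\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\T{\mathbb T}\def\HH{\mathfrak H}\def\X{\mathcal X}
\def\cO{\mathcal O}\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cL{\mathcal L}
\def\cI{\mathcal I}\def\cJ{\mathcal J}\def\cT{\mathcal T}\def\cY{\mathcal Y}
\def\bE{\mathbf E}\def\bH{\mathbf H}\def\sE{\mathsf E}
\def\SL{\mathrm{SL}_2(\Z)}\def\Spin{\mathrm{Spin}}\def\pt{\mathrm{pt}}
\def\Orb{\mathrm{Orb}}\def\Ell{\mathrm{Ell}}\def\GM{\mathrm{GM}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
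\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}

\begin{document}
\title[Twisted elliptic cohomology from double loop spaces]
{Twisted complex analytic elliptic cohomology and the sigma orientation from double free loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any compact Lie group, $X$ a finite $G$-CW complex and $\alpha$ a degree four integral cocycle on its Borel construction. From the double free loop space of $[X/G]$ we construct the $\alpha$-twisted equivariant elliptic cohomology of $X$, as a sheaf of complexes with coherent cohomology on the moduli space of flat $G$-bundles over complex elliptic curves. For tori it recovers Spong's theory and the Looijenga line bundles. We prove a Thom isomorphism, twisted by $p_1/2$, for all equivariant spin bundles. This gives the complex analytic sigma orientation for every compact Lie group. We also identify the global sections of the untwisted theory, as an $E_\infty$-ring, with the theory of Lurie and Gepner--Meier.
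\end{abstract}
\maketitle

Grojnowski \cite{Gr} obtained equivariant elliptic cohomology over $\C$ by gluing together the Borel cohomology rings of fixed-point sets. Rezk \cite{Re} proposed that the result is the Borel cohomology of a double free loop space, taken with holomorphic coefficients, and Spong \cite{Sp1} proved this for tori. Following a further outline of Rezk, Spong later extended the construction to all compact Lie groups \cite{Sp2}. There is also a de Rham model due to Berwick-Evans and Tripathy \cite{BET}, and there are algebraic counterparts for varieties \cite{ST,BK}.

The constructions of \cite{Sp1,Sp2} are untwisted and are made at the level of cohomology groups. Rezk's proposal goes further in both respects. He shows that the double loop groups of $K(\Z,2)$-extensions of a torus give the Looijenga line bundles, and he speculates that the whole construction should be derived, on the pattern of Lurie's survey \cite{Lu}. That survey sketches a theory which admits twists by degree four classes, in such a way that twisting by $p_1/2$ yields an equivariant sigma orientation (see also \cite{ABG}).

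Over $\C$, several cases of this picture are known. Twists pulled back from $BG$ have been defined by tensoring with a line bundle, for $G$ connected or finite \cite{Gr,BE,BET}. The sigma orientation was constructed for the circle in \cite{AB,An,AG} and for tori in \cite{Ch}. Thom classes for $U(n)$ and $\Spin(2n)$ with values in Looijenga bundles were constructed in \cite{BET}. To pass from such universal classes to an arbitrary equivariant string bundle, one needs to know that the twist depends only on the cocycle $p_1/2$ on the Borel construction. In general such a twist is not given by a line bundle on the moduli space (Example \ref{finite}).

In this paper we treat all compact Lie groups and all degree four twists. Let $\HH$ be the upper half plane and put $E_G=\HH\times\Hom(\Z^2,G)/G$. To a $G$-space $X$ and a map $\alpha\colon X_{hG}\to K(\Z,4)$ we associate an $\SL$-equivariant sheaf of complexes $\bE^\alpha_G(X)$ on $E_G$, with cohomology sheaves $\cE^{*,\alpha}_G(X)$. It is a multiplicative cohomology theory in $(X,\alpha)$, and we prove the following.
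\begin{enumerate}
\item If $X$ is finite, the cohomology sheaves are coherent. Near a commuting pair $h$ they are
\[
H^*_{K_h}(X^h;\ell)\otimes_{H_{K_h}}\cO^*_{E_G},
\]
where $K_h$ is an extension of $\T^2$ by the centraliser of $h$, and $\ell$ is a flat line bundle transgressed from $\alpha$ (Theorem \ref{local}).
\item For a torus, the case $\alpha=0$ is the theory of \cite{Sp1} and the case $X=\pt$ gives the Looijenga bundles (Corollary \ref{spong}, Proposition \ref{looij}).
\item Every spin $G$-bundle $V$ of rank $d$ over $X$ has a Thom isomorphism
\[
\bE^\alpha_G(X)[-d]\simeq\bE_G^{\alpha+\frac{p_1}2(V)}(X^V).
\]
The Thom classes are the unique natural, multiplicative and normalised ones. For nonequivariant string bundles they are given by the Weierstrass sigma function (Theorem \ref{thom}, Proposition \ref{witten}).
\item The $E_\infty$-ring of sections of the untwisted sheaf over $E_G$ is the Gepner--Meier cohomology \cite{GM} of $[X/G]$ for an oriented elliptic curve (Theorem \ref{gm}).
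\end{enumerate}
To our knowledge, (1), (3) and (4) are new in this generality. Statement (3) is the complex analytic counterpart of the conjecture of Lin and Yamashita \cite{LY} on the equivariant sigma orientation of $\mathrm{TMF}$. All our results are over $\C$, and we do not prove the integral conjecture.

Here is the idea behind the twist. Integrating $\alpha$ over $\T^2$ gives a line bundle on the homotopy quotient of the double loop space by translations. Once the generators $t_1,t_2$ of $H^2(B\T^2)$ are inverted, its Chern cocycle is canonically null. This leaves a $1$-cocycle with coefficients in ``$\cO/\Z$'', which can be exponentiated because the coefficients are holomorphic. The model for this step is Rezk's calculation for $K(\Z,2)$ in \cite{Re}. The use of tori of bundle automorphisms as an index category comes from Rezk and Spong \cite{Sp2}, and the formula in (1) is an elliptic analogue of that of \cite{FHT} for twisted $K$-theory. The strategy of deducing (3) from the case of the spin groups is due to Ando \cite{An} and Lurie \cite{Lu}.

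The paper is organised as follows. Section \ref{s1} introduces the basic objects, and Section \ref{s2} lifts holomorphic Borel cohomology to the cochain level. Section \ref{s3} provides charts on $E_G$, and Section \ref{s4} constructs the twist. The sheaf $\bE^\alpha_G(X)$ is defined and computed locally in Section \ref{s5}. Sections \ref{s6}, \ref{s7} and \ref{s8} treat the Looijenga bundles, the Thom isomorphism and the comparison with \cite{GM}.

\begin{conventions}
We write $\T=\R/\Z$ and $H_G=H^*(BG;\C)$. If $\psi$ is a homomorphism into $G$, then $G_\psi$ is the centraliser of its image and $X^\psi$ is the fixed set of its image. Compact smooth $G$-manifolds are finite $G$-CW complexes \cite{Il}, and we call a $G$-space \emph{finite} if it is equivalent to such a complex.

We work with $\infty$-categories. Limits, tensor products, sheaves and pushforwards of complexes are derived, and \emph{algebra} means $E_\infty$-algebra. Complexes are graded cohomologically, and $M/N$ is the cofiber of a map $N\to M$. We write $\Omega^\infty M$ both for the connective cover of $M$ and for its infinite loop space, so that $\pi_i\Omega^\infty M=H^{-i}M$.
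\end{conventions}

\section{Double loop spaces and other basic objects}\label{s1}

In this section we describe the double loop space of a quotient stack through its fixed points under tori.

\begin{definition}
Let $\Orb$ be the $\infty$-category of spaces $BA$, with $A$ a compact abelian Lie group, so that $\Map(BA',BA)\simeq\Hom(A',A)\times BA$. An \emph{orbispace} is a presheaf on $\Orb$. A $G$-space $X$ defines an orbispace $[X/G]$, functorial in the quotient stack, with
\begin{equation}\label{orb}
[X/G](BA)\simeq\coprod_{[\psi\colon A\to G]}(X^\psi)_{hG_\psi},
\end{equation}
where the union is over conjugacy classes (see \cite{GH} and \cite[\S2]{GM}). Its value at a point is $X_{hG}$, and $[\pt/A]$ is represented by $BA$.
\end{definition}

\begin{definition}
A \emph{group over $\T^2$} is a compact Lie group $K$ with a surjection to $\T^2$, whose kernel we denote by $K^\flat$. The letter $S$ always denotes a torus over $\T^2$. Let $\cT\subset\Orb_{/B\T^2}$ be the full subcategory on the spaces $BS$. The space $BS^\flat$ is the fiber of $BS\to B\T^2$, so it is a functor of $S\in\cT$. The \emph{double loop space} of an orbispace $\cY$ is the presheaf on $\cT$ given by
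\[
L^2\cY(S):=\cY(BS^\flat).
\]
\end{definition}

\begin{remark}
A homomorphism $\psi\colon S^\flat\to G$ amounts to an $S$-equivariant $G$-bundle $S\times_{S^\flat}G$ over $\T^2$, and $X^\psi=\Map_G(S\times_{S^\flat}G,X)^S$. Thus $L^2[X/G]$ records the double loops in $[X/G]$ that are fixed by a torus covering all translations. These are ghost maps in the sense of \cite{Re,Sp1}.
\end{remark}

\begin{definition}
Let $K$ be a group over $\T^2$ and $Y$ a $K$-space. Let $\langle Y/K\rangle$ be the presheaf on $\cT$ of maps $[\pt/S]\to[Y/K]$ over $[\pt/\T^2]$. By \eqref{orb},
\begin{equation}\label{orb2}
\langle Y/K\rangle(S)\simeq\coprod_{[\phi]}(Y^\phi)_{h(K^\flat\cap K_\phi)},
\end{equation}
where $\phi\colon S\to K$ runs over homomorphisms over $\T^2$, up to $K^\flat$-conjugacy. The fiber of $[Y/K]\to[\pt/\T^2]$ is $[Y/K^\flat]$. Passing to fibers therefore gives a map
\begin{equation}\label{unit}
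\langle Y/K\rangle\longrightarrow L^2[Y/K^\flat],
\end{equation}
which restricts $\phi$ to $S^\flat$ and is the inclusion on fixed sets.
\end{definition}

\begin{definition}
Let $F(K)$ be the space of homomorphisms $\xi\colon\R^2\to K$ lifting the projection to $\T^2$. Equivalently, it is the space of commuting pairs $\xi_1,\xi_2\in\Lie(K)$ lifting the standard basis. Put $\HH_K=\HH\times F(K)/K$.

For a torus $S$, the coordinates of $\Lie(\T^2)_\C$ give linear functions $t_1,t_2$ on $\Lie(S)_\C$. Let $\X_S^+\subset\Lie(S)_\C$ be the open cone where $t_1/t_2\in\HH$. The map $(\tau,\xi)\mapsto\tau\xi_1+\xi_2$ identifies $\HH_S$ with the Stein manifold $\X^+_S/\C^\times$. Let $\cO_S^{2k}$ be the sheaf on $\HH_S$ of holomorphic functions on $\X_S^+$ which are homogeneous of degree $k$. Thus $\cO^*_S=\cO^0_S[t_2^{\pm1}]$. It is an $H_S$-algebra by the Chern--Weil isomorphism.
\end{definition}

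\begin{remark}\label{stein}
Let $S\subset K$ be a maximal torus and $W=N_K(S)/S$. Every commuting pair in $\Lie(K)$ is conjugate into $\Lie(S)$, uniquely up to $W$. So $\HH_K=\HH_S/W$, and we let $\cO_K^*$ be the sheaf of invariants. Since $H_K=H_S^W$, the space $\HH_K$ is open in the analytification of $\Spec H_K/(t_2-1)$.

Let $U\subset\HH_K$ be a Stein open set and $M$ a finitely generated graded $H_K$-module. Applying Cartan's Theorem B to a presentation of $M$ shows that $M\otimes_{H_K}\cO_K^*(U)$ is the space of sections over $U$ of the associated coherent sheaf, and that it is exact in $M$. Hence $\cO_K^*(U)$ is flat over $H_K$. If $\widetilde U\subset\HH_S$ is the preimage of $U$, it also follows that $H_S\otimes_{H_K}\cO_K^*(U)=\cO_S^*(\widetilde U)$.
\end{remark}

\section{Borel-equivariant cochains with holomorphic coefficients}\label{s2}

In this section we make $\cO_S^*$ functorial on the $\infty$-category $\cT$, and show that a limit over tori computes Borel cohomology. Let $\cT'$ be the $\infty$-category of pairs $(S,U)$ with $U\subset\HH_S$ open. Its morphisms are the morphisms of $\cT$ that carry the first open set into the second.

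\begin{proposition}\label{model}
There is a contravariant functor $(S,U)\mapsto R(S,U)$ from $\cT'$ to $\C$-algebras with the following properties.
\begin{enumerate}
\item The algebra $R(S,U)$ is $\cO_S^*(U)$ with zero differential, and morphisms act on its cohomology by pullback of functions.
\item There is a natural algebra map $C^*(BS;\C)\to R(S,U)$ inducing the Chern--Weil map.
\item There is a natural infinite loop map $e\colon\Omega^\infty(R(S,U)/\Z)\to\mathrm{GL}_1R(S,U)$, which is $f\mapsto\exp(2\pi if)$ on constants and on $\pi_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The augmented algebra $C^*(B\T^2;\C)$ is free on the lowest cohomology group of its augmentation ideal, so it is canonically equivalent to $H_{\T^2}$. Let $\Omega_n$ be the polynomial forms on the $n$-simplex. Commutative dg algebras over $H_{\T^2}$ form a simplicial category, in which an $n$-simplex of maps is a map $D\to D'\otimes\Omega_n$. It maps to the $\infty$-category of $H_{\T^2}$-algebras, by sending $D$ in level $n$ to the quasi-isomorphic algebra $D\otimes\Omega_n$. It has the correct mapping spaces when $D$ is cofibrant \cite{Hi}. Moreover, the simplicial group of cocycles $Z^k(D\otimes\Omega_\bullet)$ is a natural model for $\Omega^\infty(D[k])$, and for $k=0$ it is a model as a ring.

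The algebra $C^*(BS;\C)$ is equivalent to the cofibrant algebra $H_S$. So the cochain functor on $\cT$ factors through the simplicial category of polynomial algebras over $H_{\T^2}$ on generators of degree two. There, an $n$-simplex of maps from $H_{S_2}$ to $H_{S_1}$ is a substitution $x\mapsto\phi x+\eta$. Here $\phi\colon\Lie(S_1)_\C\to\Lie(S_2)_\C$ is linear over $\C^2$, and $\eta$ is a closed $2$-form on the simplex with values in $\Lie(S_2^\flat)_\C$.

Suppose that $\phi$ carries $U_1$ into $U_2$. As $\eta$ is nilpotent, Taylor's formula
\[
f(x)\longmapsto\sum_{j\geq0}\frac1{j!}(D^jf)(\phi x)(\eta,\dots,\eta)
\]
is a finite sum, and it extends the substitution to a dg algebra map $\cO^*_{S_2}(U_2)\to\cO^*_{S_1}(U_1)\otimes\Omega_n$. Degrees are preserved, since each derivative lowers the homogeneity by one. By the chain rule these maps form a simplicial functor. This gives (1) and (2).

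An element of $Z^0(\cO_S^*(U)\otimes\Omega_n)$ is a function in $\cO^0_S(U)$ plus a nilpotent element. So $\exp(2\pi i\,\cdot)$ is a homomorphism from this ring to its units, and it is trivial on $\Z$. By the chain rule it commutes with the maps above. This gives (3).
\end{proof}

Let $\cA_S$ be the sheafification of $R(S,-)$. By Theorem B, sheafification does not change the values on Stein open sets.

\begin{definition}
Let $K$ be a group over $\T^2$, let $Y$ be a $K$-space and let $\ell$ be a flat complex line bundle on $Y_{hK}$. A point $z\in\langle Y/K\rangle(S)$ gives maps $q_z\colon\HH_S\to\HH_K$ and $z\colon BS\to Y_{hK}$. Since $BS$ is simply connected, $\ell_z=H^0(BS;z^*\ell)$ is a line. Define a sheaf on $\HH_K$ by
\[
\bH_K(Y;\ell):=\varprojlim_{(S,z)}(q_z)_*(\ell_z\otimes\cA_S).
\]
By Proposition \ref{model}(2), it receives a natural map from $C^*(Y_{hK};\ell)$.
\end{definition}

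\begin{theorem}\label{borel}
Let $U\subset\HH_K$ be a Stein open set. Then $H^*(\bH_K(\pt;\C)(U))=\cO_K^*(U)$, and for finite $Y$ the product map
\[
H_K^*(Y;\ell)\otimes_{H_K}\cO_K^*(U)\longrightarrow H^*(\bH_K(Y;\ell)(U))
\]
is an isomorphism.
\end{theorem}

\begin{proof}
First let $K=S$ be a torus. For $Y=\pt$ the index category has a terminal object, which gives the first claim. By flatness, both sides of the second claim have Mayer--Vietoris sequences, so we may take $Y=S/A$.

If $A$ does not surject onto $\T^2$, the index category is empty. The left side also vanishes, since some nonzero integral combination of $t_1,t_2$ is zero in $H_A$ and invertible in $\cO_S^*$. If $A$ surjects and is connected, the index category has the terminal object $A$. The claim is then $H_A\otimes_{H_S}\cO^*_S(U)=\cO_A^*(U\cap\HH_A)$, which holds by Remark \ref{stein}. If $A$ surjects and has identity component $A^\circ$, then $(S/A)^\phi$ is the quotient of $(S/A^\circ)^\phi$ by a free action of $A/A^\circ$, for every homomorphism $\phi$ from a torus. So both sides for $S/A$ are the $A/A^\circ$-invariants of those for $S/A^\circ$.

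For general $K$ we use descent along the flag manifold, as in \cite{Qu}. Let $S$ be a maximal torus and put $Y_p=Y\times(K/S)^{p+1}$. Every torus in $K$ has a fixed point in $K/S$. So $\langle Y/K\rangle$ is the geometric realisation of $\langle Y_\bullet/K\rangle$ by \eqref{orb2}, and $\bH_K(Y;\ell)$ is the totalisation of $\bH_K(Y_\bullet;\ell)$. Since $Y_p\cong K\times_SY_{p-1}$, the torus case and Remark \ref{stein} give
\begin{equation}\label{cosimp}
H^*(\bH_K(Y_p;\ell)(U))\cong H_K^*(Y_p;\ell)\otimes_{H_K}\cO_K^*(U),\qquad p\geq0.
\end{equation}
Here $\cO_K^*(U)\subset\cO_S^*(\widetilde U)$ acts through the first projection to $K/S$.

All the projections give the same action. It suffices to check this for $Y=\pt$, $\ell=\C$ and $p=1$. The space $K/S$ has even cohomology and its $S$-fixed set is $W$. So the ring \eqref{cosimp} embeds in $\prod_W\cO_S^*(\widetilde U)$, where the two pullbacks of $f$ are $(f)_w$ and $(wf)_w$. These agree for invariant $f$. Thus \eqref{cosimp} is an isomorphism of cosimplicial modules.

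The augmented complex $H_K^*(Y;\ell)\to H_K^*(Y_\bullet;\ell)$ has an $H_K$-linear contraction: integrate over the first factor $K/S$ against its Euler class, and divide by $\chi(K/S)=|W|$. Hence the spectral sequence of the totalisation is concentrated in the column $p=0$ at the second page, where it equals $H_K^*(Y;\ell)\otimes_{H_K}\cO_K^*(U)$. Both claims follow.
\end{proof}

\section{The complex space $E_G$ and charts adapted to $X$}\label{s3}

In this section we show that $E_G=\HH\times\Hom(\Z^2,G)/G$ is locally of the form $\HH_K$. Similar charts appear in \cite{BET}.

\begin{definition}
For $\psi\colon S^\flat\to G$, define $q_\psi\colon\HH_S\to E_G$ by $(\tau,\xi)\mapsto(\tau,[\psi\circ\xi|_{\Z^2}])$. Let $\cO^0_{E_G}$ be the sheaf of functions whose pullback along every $q_\psi$ is holomorphic, and put $\cO^*_{E_G}=\cO^0_{E_G}[t_2^{\pm1}]$.
\end{definition}

\begin{definition}
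For $h\colon\Z^2\to G$, put
\[
K_h=(\R^2\times G_h)/\{(n,h(n)^{-1}):n\in\Z^2\}.
\]
This is a group over $\T^2$ with $K_h^\flat=G_h$. It acts on $X^h$, with $\R^2$ acting trivially. We identify $F(K_h)$ with the space of commuting pairs $y=(y_1,y_2)$ in $\Lie(G_h)$, where $y$ corresponds to $r\mapsto[r,\exp(r_1y_1+r_2y_2)]$. The restriction of this homomorphism to $\Z^2$ is the pair $he^y:=(h_1e^{y_1},h_2e^{y_2})$.
\end{definition}

If $X$ is a finite $G$-CW complex, then $X^h$ is a finite $K_h$-space, because each $(G/H)^h$ is a compact smooth $K_h$-manifold. Fix such an $X$ and an invariant inner product on $\Lie(G)$.

\begin{lemma}\label{slice}
For small $\epsilon>0$, the set $N=\{y\in F(K_h):|y_1|,|y_2|<\epsilon\}$ has the following properties.
\begin{enumerate}
\item The map $G\times_{G_h}N\to\Hom(\Z^2,G)$, $(g,y)\mapsto g(he^y)g^{-1}$, is an open embedding.
\item For $y\in N$, a point of $X$ fixed by $he^y$ is fixed by $h$ and by both groups $\exp(\R y_i)$.
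\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the centraliser of $h_1$. By the slice theorem for conjugation, the map $(g,y_1)\mapsto gh_1e^{y_1}g^{-1}$ is an open embedding of $G\times_H\{y_1\in\Lie(H):|y_1|<\epsilon\}$ in $G$. In particular, $b\in G$ commutes with $h_1e^{y_1}$ if and only if $b$ lies in $H$ and fixes $y_1$. So the commuting pairs whose first entry lies in this open set form the space
\[
G\times_H\{(y_1,b)\in\Lie(H)\times H:|y_1|<\epsilon,\ \mathrm{Ad}_by_1=y_1\}.
\]
Now apply the slice theorem to $H$ at $h_2$. For $b=h_2e^{y_2}$ in the slice, $\exp(\R y_1)$ commutes with $b$ if and only if $y_1\in\Lie(G_h)$ and $[y_1,y_2]=0$. This proves (1).

Each of the finitely many orbit types of $X$ embeds in a unitary representation, on which $h_i$ and $y_i$ are simultaneously diagonalisable. Let $\mu$ and $\nu$ be their eigenvalues on a common eigenvector. If $\epsilon$ is small, then $\mu e^\nu=1$ forces $\mu=1$ and $\nu=0$. This proves (2).
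\end{proof}

Thus $U_h=\HH\times N/G_h$ is open both in $E_G$ and in $\HH_{K_h}$. We call it a \emph{chart adapted to $X$}. For $\phi\colon S\to K_h$ over $\T^2$, the set $N_\phi=\{\xi\in F(S):\phi\xi\in N\}$ is open and convex. We say that $\phi$ is \emph{near $h$} if $N_\phi$ is nonempty.

\begin{lemma}\label{components}
\begin{enumerate}
\item The components of $q_\psi^{-1}(U_h)$ are the sets $\HH\times N_\phi$, one for each $G_h$-conjugacy class of $\phi$ near $h$ such that $\phi|_{S^\flat}$ is $G$-conjugate to $\psi$. On this component, $q_\psi$ is the map to $\HH_{K_h}$ induced by $\phi$.
\item If $\phi$ is near $h$ and $\psi=\phi|_{S^\flat}$, then $G_\psi=G_h\cap(K_h)_\phi$ and $X^\psi=(X^h)^\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\tau,\xi)\in q_\psi^{-1}(U_h)$. After conjugating $\psi$, we have $\psi\xi|_{\Z^2}=he^y$ with $y\in N$. The abelian group $\psi(S^\flat)$ centralises $he^y$, so by Lemma \ref{slice}(1) it lies in $G_h$ and fixes $y$. Since $\xi$ identifies $S$ with $(\R^2\times S^\flat)/\Z^2$, the formula
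\[
\phi(\xi(r)a)=[r,\exp(r_1y_1+r_2y_2)\psi(a)],\qquad a\in S^\flat,
\]
defines a homomorphism which extends $\psi$ and has $\xi\in N_\phi$.

Suppose that also $\xi\in N_{\phi'}$, with $\phi'\xi=y'$ and $\phi'|_{S^\flat}=g\psi g^{-1}$. Then $he^{y'}=g(he^y)g^{-1}$, so $g\in G_h$ and $y'=\mathrm{Ad}_gy$. Hence $\phi'=g\phi g^{-1}$. The connected open sets in (1) therefore partition $q_\psi^{-1}(U_h)$. The description of $q_\psi$ is immediate.

For (2), choose $\xi\in N_\phi$, so that $\phi$ is given by the formula above. An element of $G$ or of $X$ fixed by $\psi$ is fixed by $he^y$. By Lemma \ref{slice} it is fixed by $h$ and by the $\exp(\R y_i)$, and so by $\phi$. The converse is clear.
\end{proof}

By (1), the sheaves $\cO^*_{E_G}$ and $\cO^*_{K_h}$ agree on $U_h$. In particular, $E_G$ is a normal complex space.

\section{The transgression of a degree four cocycle}\label{s4}

In this section we turn a degree four cocycle into an invertible module, and we show that on a chart this module comes from a flat line bundle.

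\begin{definition}\label{theta}
Let $\pi\colon P\to B$ be a principal $\T^2$-bundle, with Chern classes $t_1,t_2$. Let $R$ be a $C^*(B;\Z)$-algebra in which $t_1$ or $t_2$ is invertible. Integration over the fiber is a module map $\pi_!\colon C^*(P;\Z)[4]\to C^*(B;\Z)[2]$. Its composite with the map to $R[2]$ factors canonically through
\[
C^*(P;\Z)\otimes_{C^*(B;\Z)}R\,[4].
\]
This is zero, because $\pi^*t_i=0$. So $\pi_!$ lifts canonically to the fiber of $C^*(B;\Z)[2]\to R[2]$. We denote the lift by
\[
\theta\colon C^*(P;\Z)[4]\longrightarrow(R/C^*(B;\Z))[1].
\]
It is $C^*(B;\Z)$-linear, and natural in the bundle and in $R$.
\end{definition}

\begin{lemma}\label{factor}
For the bundle $BS^\flat\to BS$ and $R=R(S,U)$, the map $\Omega^\infty\theta$ factors uniquely through an infinite loop map
\[
\Map(BS^\flat,K(\Z,4))\longrightarrow\Omega^\infty((R/\Z)[1])=B\Omega^\infty(R/\Z).
\]
\end{lemma}

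\begin{proof}
As $BS$ is simply connected, $K(\Z,2)\to\Map(BS,K(\Z,2))$ is the inclusion of the zero component. So $\Omega^\infty((R/\Z)[1])$ is the union of those components of $\Omega^\infty((R/C^*(BS;\Z))[1])$ which lie over $0\in H^2(BS;\Z)$. For any $\alpha$ we have $t_2\pi_!\alpha=0$, so $\pi_!\alpha=0$ in the domain $H^*(BS;\Z)$. This gives the factorisation. The last equality holds since $H^1(R/\Z)=0$.
\end{proof}

\begin{definition}\label{twist}
Let $\varepsilon=\pm1$ be a universal sign, which we fix in Proposition \ref{looij}. Compose the map of Lemma \ref{factor} with $B(e^{\varepsilon})$. This associates to $\alpha\colon BS^\flat\to K(\Z,4)$ a point of $B\mathrm{GL}_1R(S,U)$, that is, a free $R(S,U)$-module of rank one. The module is functorial in $(S,U,\alpha)$, and sums of twists go to tensor products. Let $\cA_S^\alpha$ be its sheafification in $U$.
\end{definition}

Now let $\alpha\colon X_{hG}\to K(\Z,4)$ and $h\colon\Z^2\to G$. Consider the principal $\T^2$-bundle
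\[
P=(X^h)_{hG_h}\longrightarrow B=(X^h)_{hK_h},
\]
and restrict $\alpha$ to $P$. Take $R=C^*(B;\Q)[t_1^{-1},t_2^{-1}]$ in Definition \ref{theta}. A \emph{flat lift} of $\alpha$ at $h$ is a lift $\ell$ of the $1$-cocycle $\theta(\alpha)$ along
\[
C^*(B;\Q/\Z)\longrightarrow R/C^*(B;\Z).
\]
We regard $\ell$ as a flat line bundle on $B$ by means of $\exp(2\pi i\varepsilon\,\cdot)$.

\begin{proposition}\label{flat}
A flat lift exists, and its class in $H^1(B;\Q/\Z)$ is unique. A flat lift determines equivalences $\cA_S^{z^*\alpha}\simeq\ell_z\otimes\cA_S$, natural in $S$ and $z\in\langle X^h/K_h\rangle(S)$.
\end{proposition}

\begin{proof}
The closure of the image of $\R^2$ in $K_h$ is a central torus which acts trivially on $X^h$. Choose a subtorus $S_0$ of it which finitely covers $\T^2$. Then $S_0\times G_h\to K_h$ is a finite cover, so
\[
M:=H^*(B;\Q)\cong H^*(BS_0;\Q)\otimes H^*(P;\Q)
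\]
is free over $\Q[t_1,t_2]$. The obstruction to a flat lift is the image of $\theta(\alpha)$ in
\[
H^*(R/C^*(B;\Q))=M[t_1^{-1},t_2^{-1}]/M.
\]
But $\theta$ is already defined after inverting either one of the $t_i$. So the obstruction lies both in $M[t_1^{-1}]/M$ and in $M[t_2^{-1}]/M$. These intersect in zero, because $M$ is free.

The classes of two flat lifts differ by an element in the image of the composite
\[
H^0(R/C^*(B;\Q))\longrightarrow H^1(B;\Q)\longrightarrow H^1(B;\Q/\Z).
\]
The first map is zero, since $M$ injects into its localisation.

The pullback of $P\to B$ along $z$ is $BS^\flat\to BS$. The map $C^*(B;\Q)\to R(S,U)$ extends uniquely to the localisation $R$. So by naturality $\theta(z^*\alpha)$ is the image of
\[
z^*\ell\in\Map(BS,K(\Q/\Z,1))\simeq B(\Q/\Z)
\]
under the inclusion of the constants $\Q/\Z\to\Omega^\infty(R(S,U)/\Z)$. Applying $B(e^\varepsilon)$ gives the last claim.
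\end{proof}

\section{The sheaf $\bE_G^\alpha(X)$ and its local description}\label{s5}

We can now give the main construction, and compute it on the charts of Section \ref{s3}.

\begin{definition}
Let $X$ be a $G$-space and $\alpha\colon X_{hG}\to K(\Z,4)$. A point $p\in L^2[X/G](S)$ gives a map $BS^\flat\to X_{hG}$, and hence a twist $p^*\alpha$. It also gives a conjugacy class $[\psi]$, and hence a map $q_p=q_\psi$. Define
\[
\bE_G^\alpha(X):=\varprojlim_{(S,p)}(q_p)_*\cA_S^{p^*\alpha},
\]
and let $\cE_G^{*,\alpha}(X)$ be its cohomology sheaves. For a pair of $G$-spaces we take the fiber of the restriction map. We omit $\alpha$ when it is zero.

The construction uses only the oriented torus $\T^2$, and not its basis, so $\SL$ acts on it. We put
\[
\Ell_G^{*,\alpha}(X):=H^*\big(\bE_G^\alpha(X)(E_G)^{h\SL}\big).
\]
\end{definition}

\begin{proposition}\label{formal}
\begin{enumerate}
\item The functor $(X,\alpha)\mapsto\bE_G^\alpha(X)$ takes homotopy colimits to limits.
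\item There are products $\bE_G^\alpha(X)\otimes\bE_G^\beta(X)\to\bE_G^{\alpha+\beta}(X)$, and $\bE_G(X)$ is a sheaf of algebras.
\item A homomorphism $\varphi\colon G'\to G$ and a $\varphi$-equivariant map $f\colon X'\to X$ induce a map $\bE_G^\alpha(X)\to\varphi_*\bE_{G'}^{f^*\alpha}(X')$. It is an equivalence if $[X'/G']\to[X/G]$ is one.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{orb}, the presheaf $L^2[X/G]$ preserves homotopy colimits in $X$. A limit over the category of elements takes colimits of presheaves to limits, which gives (1). Part (2) holds termwise, and (3) is functoriality in the index category.
\end{proof}

\begin{theorem}\label{local}
We have $\cE_G^*(\pt)=\cO^*_{E_G}$. Let $X$ be a finite $G$-CW complex, $U_h$ a chart adapted to $X$ and $\ell$ a flat lift of $\alpha$ at $h$. Then $\bE^\alpha_G(X)\simeq\bH_{K_h}(X^h;\ell)$ over $U_h$. Consequently
\[
\cE_G^{*,\alpha}(X)|_{U_h}\cong H^*_{K_h}(X^h;\ell)\otimes_{H_{K_h}}\cO^*_{U_h},
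\]
and each $\cE_G^{n,\alpha}(X)$ is coherent.
\end{theorem}

\begin{proof}
Let $\cI$ and $\cJ$ be the categories of elements of $L^2[X/G]$ and $\langle X^h/K_h\rangle$. The map \eqref{unit}, followed by $[X^h/G_h]\to[X/G]$, gives a right fibration $j\colon\cJ\to\cI$. Restriction along $j$ and Proposition \ref{flat} give a map $\bE_G^\alpha(X)\to\bH_{K_h}(X^h;\ell)$ over $U_h$. We rewrite both sides.

Let $\cI^+$ be the category of triples $(S,p,D)$, where $D$ is a component of $q_p^{-1}(U_h)$. Its morphisms are those of $\cI$ that carry the first component into the second. Sections over $q_p^{-1}(U_h)$ are a product over the components. So over $U_h$ the source is the limit over $\cI^+$ of the sheaves $(q_p)_*(\cA_S^{p^*\alpha}|_D)$.

For $(S,z)\in\cJ$ with underlying homomorphism $\phi$, write $N_z=N_\phi$. Let $\cJ^+\subset\cJ$ be the full subcategory where $N_z\neq\emptyset$. There are no morphisms from $\cJ^+$ to its complement, and the terms indexed by the complement vanish over $U_h$. So the target is the limit over $\cJ^+$. It remains to show that the functor
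\[
\cJ^+\longrightarrow\cI^+,\qquad(S,z)\longmapsto(S,jz,\HH\times N_z),
\]
is an equivalence.

By Lemma \ref{components}(2), each summand of \eqref{orb2} with $\phi$ near $h$ maps by an equivalence onto a summand of \eqref{orb}. By Lemma \ref{components}(1), the fiber of $\cJ^+\to\cI$ over $(S,p)$ is therefore the discrete set of components of $q_p^{-1}(U_h)$. In particular, our functor is essentially surjective.

Let $z_1,z_2$ be objects of $\cJ^+$ and let $f\colon jz_1\to jz_2$ be a morphism of $\cI$. A lift of $f$ to $\cJ$ is a path from $z_1$ to $f^*z_2$ in a fiber of $j$. So the space of lifts is contractible if $N_{z_1}=N_{f^*z_2}$, and it is empty otherwise. Now $N_{f^*z_2}=f^{-1}(N_{z_2})$, and this set is either empty or gives a component. Hence the condition is equivalent to $f(N_{z_1})\subset N_{z_2}$. This proves that the functor is fully faithful.

The remaining claims follow from Theorem \ref{borel}, since $H^*_{K_h}(X^h;\ell)$ is finitely generated over $H_{K_h}$.
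\end{proof}

\begin{remark}\label{natural}
By construction, the equivalence is compatible with the maps of Proposition \ref{formal}(3), if we pull back the flat lift and shrink the chart. It is compatible with products, if we add the flat lifts. In particular, the theorem also holds for finite pairs.
\end{remark}

For a torus $T$, the space called $E_T$ in \cite{Sp1} is the $\C^\times$-bundle $\widetilde E_T=\X^+_{\T^2}\times_\HH E_T$ over ours.

\begin{corollary}\label{spong}
For a finite $T$-CW complex $X$, the sheaf $\cE_T^*(X)\otimes_{\cO^*_{E_T}}\cO_{\widetilde E_T}$ is naturally and equivariantly isomorphic to the sheaf of \cite[Definition 7.8]{Sp1}.
\end{corollary}

\begin{proof}
Let $S=\T^2\times T$. The map $q\colon\HH_S\to E_T$ is a covering with group $\Lambda=\Hom(\T^2,T)$. Spong's sheaf is descended from the inverse limit of the sheaves $H_S^*(Y)\otimes_{H_S}\cO_{\X_S^+}$, over the finite $S$-subcomplexes $Y$ of $\Map(\T^2,X)$.

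The map \eqref{unit} and evaluation at $0$ give $\langle Y/S\rangle\to L^2[X/T]$. By Theorem \ref{borel} we obtain compatible maps $q^*\cE^*_T(X)\to H_S^*(Y)\otimes_{H_S}\cO_S^*$. The resulting map to the inverse limit is equivariant, since it preserves degrees and evaluation at $0$ is invariant under $\SL\ltimes\Lambda$.

Near $(\tau,\xi)$, the inverse limit is its term $Y=\Map(\T^2,X)^\xi$, and evaluation identifies this space with $X^h$, where $h=\xi|_{\Z^2}$ \cite[Corollary 6.21 and Lemma 6.14]{Sp1}. Identify $K_h$ with $S$ by $[r,c]\mapsto\xi(r)c$. Our map then becomes the isomorphism of Theorem \ref{local}.
\end{proof}

\begin{example}\label{finite}
Let $G$ be finite, let $X=\pt$ and let $\alpha$ be the Bockstein of $a\in H^3(BG;\Q/\Z)$. Then $\pi_!a$ is a flat lift, up to sign. Its holonomy along $g\in G_h$ is the value of $a$ on the $3$-torus $(h_1,h_2,g)$, as in \cite{FQ}. Thus $\cE_G^{0,\alpha}(\pt)$ has rank one on the components of $E_G$ where this character is trivial, and it vanishes on the others. For $G=(\Z/2)^3$ and $a=\frac12x_1x_2x_3$, the character is $\frac12\det(h_1,h_2,g)$. The sheaf is then supported on $22$ of the $64$ components.
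\end{example}

\section{A calculation of $\cE_G^{*,\alpha}(\pt)$}\label{s6}

In this section we recover the Looijenga line bundles \cite{Lo}, first for a torus $T$ and then for simply connected groups. The term \emph{simply connected} includes connected.

\begin{lemma}\label{rigid}
Let $\mathcal N$ be an $\SL$-equivariant holomorphic line bundle on $E_T$ with $c_1(\mathcal N)=0$. Then an invariant trivialisation of $\mathcal N$ along the zero section extends uniquely to a global section. This section is invariant and nowhere zero.
\end{lemma}

\begin{proof}
The restriction of $\mathcal N$ to the fiber over $\tau$ is a point of $\mathrm{Pic}^0=\Hom(\Lambda,U(1))$, which depends continuously on $\tau$. The element $-1\in\SL$ fixes $\tau$ and acts on this group by inversion. So the point has order at most two, and is therefore independent of $\tau$. It is then fixed by $\SL$, so it is zero, because $\SL$ fixes no nonzero vector of $(\Z/2)^2$. Thus $\mathcal N$ is trivial on every fiber. By Grauert's theorem it is pulled back from $\HH$, and the lemma follows.
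\end{proof}

For $\alpha\in H^4(BT;\Z)$, put $\cL_\alpha=\cE_T^{0,\alpha}(\pt)$. Since $H^3(BT;\Z)=0$, it does not depend on the choice of cocycle. Each $K_h$ is a torus, so flat lifts are trivial as line bundles. By Theorem \ref{local} and Remark \ref{natural}, $\cL_\alpha$ is a line bundle, compatible with sums of twists and with homomorphisms of tori, and
\begin{equation}\label{tensor}
\cE_T^{*,\alpha}(X)\cong\cE_T^*(X)\otimes\cL_\alpha
\end{equation}
for finite $X$. Restriction to the trivial group trivialises $\cL_\alpha$ along the zero section.

The conormal bundle of the zero section of $E_\T$ is $\omega=\cO^{-2}$. So $\Theta=\cO([0])\otimes\omega$ is also trivialised along the zero section. Every class in $2H^4(BT;\Z)$ is an integral combination of squares of characters.

\begin{proposition}\label{looij}
For one choice of the sign $\varepsilon$, which we now fix, the following holds. If $2\alpha=\sum n_i\chi_i^2$ for characters $\chi_i$ of $T$, then $\cL_\alpha$ is equivariantly isomorphic to the Looijenga bundle $\bigotimes_i\chi_i^*\Theta^{n_i}$.
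\end{proposition}

\begin{proof}
By Lemma \ref{rigid} it suffices to compare first Chern classes. The group $H^2(E_T;\Z)$ is torsion-free. So by additivity and naturality we need only show that $\cL_{x^2}$ has degree $\pm2$, where $T=\T$ and $x$ generates $H^2(B\T;\Z)$. Changing $\varepsilon$ changes this sign.

Let $S=\T^2\times\T$. The group $\Lambda=\Hom(\T^2,\T)$ acts on $S$ by $m(r,u)=(r,u+m(r))$. It fixes $S^\flat=\T$, so it acts on the object $(S,\mathrm{id})$ of the index category. By Theorem \ref{local}, the pullback of $\cL_\alpha$ to the universal cover $\HH_S$ of $E_\T$ is the zeroth cohomology sheaf of $\cA_S^\alpha$, with this action of $\Lambda$.

The factor of automorphy of $\cL_\alpha$ is therefore the exponential of the class in $H^1(\Lambda;\cO^0_S(\HH_S)/\Z)$ defined by the homotopy fixed point $\varepsilon\theta(\alpha)$. Its boundary in $H^2(\Lambda;\Z)$ is $c_1(\cL_\alpha)$. By Definition \ref{theta} and Lemma \ref{factor}, this boundary pulls back to $\pm\pi_!\alpha$ on $(BS)_{h\Lambda}$.

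Restrict to the section $B\Lambda\to(BS)_{h\Lambda}$ given by the base point. There $\pi$ becomes the projection $\T^2\times B\Lambda\to B\Lambda$, and $x$ becomes the Chern class of the circle bundle $S_{h\Lambda}\to\T^2\times B\Lambda$. This class is $\pm(a_1b_1+a_2b_2)$, for dual bases $a_i$ of $H^1(\T^2)$ and $b_i$ of $H^1(B\Lambda)$. Hence $\pi_!x^2=\pm2b_1b_2$, as required.
\end{proof}

We shall use Borel's theorem \cite{Bo} that centralisers of elements in a simply connected compact Lie group are connected. It implies that every commuting pair in such a group lies in a maximal torus.

\begin{proposition}\label{weyl}
Let $G$ be simply connected, with maximal torus $T$ and Weyl group $W$, and let $\iota\colon E_T\to E_G$ be the induced map. For every finite $G$-space or finite pair $X$, and every $\alpha$,
\[
\cE_G^{*,\alpha}(X)\cong(\iota_*\cE_T^{*,\alpha}(X))^W.
\]
In particular, the sections of $\cE_G^{0,\alpha}(\pt)$ are the $W$-invariant theta functions of level $\alpha$.
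\end{proposition}

\begin{proof}
The map $\iota$ is proper with finite fibers, so $\iota_*$ is exact. By Proposition \ref{formal}(3), the right side is $\cE_G^{*,\alpha}(X\times G/T)^W$. By Theorem \ref{local}, we must show that
\[
H^*_{K_h}(X^h;\ell)\longrightarrow H^*_{K_h}(X^h\times(G/T)^h;\ell)^W
\]
is an isomorphism. The group $W$ acts freely on $(G/T)^h$, and the quotient is the space of maximal tori containing $h$. This space is nonempty by Borel's theorem, so it is the space of all maximal tori of the identity component of $G_h$. It therefore has the rational cohomology of a point, and the claim follows.
\end{proof}

\section{The Thom isomorphism and the sigma orientation}\label{s7}

In this section we construct Thom classes for representations of simply connected groups and pull them back to arbitrary spin bundles.

A \emph{spin $G$-bundle} of rank $d$ over a $G$-CW complex $X$ is a vector bundle $V=Q\times_{\Spin(d)}\R^d$, where $Q\to X$ is a $G$-equivariant principal $\Spin(d)$-bundle. The universal class $\lambda=p_1/2$ gives a twist $\lambda(V)\colon X_{hG}\to K(\Z,4)$. We write $X^V$ for the pair formed by the disk and sphere bundles. For the trivial group $1$, we call the $d$-fold suspension of the unit in $\Ell^d_1(\pt^{\R^d})$ the \emph{suspension class}.

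\begin{lemma}\label{univ}
Let $V$ be a spin representation of $G$ of dimension $d$.
\begin{enumerate}
\item If $G$ is a torus, then $\cE_G^{d,\lambda(V)}(\pt^V)$ has a unique global section $u$ whose restriction to the trivial group is the suspension class. This section freely generates $\cE_G^{*,\lambda(V)}(\pt^V)$ over $\cO^*_{E_G}$.
\item If $G$ is simply connected, then the restriction $\Ell_G^{*,\lambda(V)}(\pt^V)\to\Ell_1^*(\pt^V)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $V=\R^m\oplus\bigoplus_{i=1}^n\C_{\chi_i}$ with all $\chi_i\neq0$, so that $2\lambda(V)=\sum\chi_i^2$. By Theorem \ref{local}, the sheaf $\cE_G^*(\pt^V)$ is freely generated near $h$ by the ordinary $K_h$-equivariant Thom class of $V^h$. Restriction to $\pt^{\R^m}$ sends this class to the suspension of
\[
\prod_{\chi_i\circ h=0}\chi_i(t_1y_1+t_2y_2),
\]
which is a local equation for the divisor $\sum\chi_i^*[0]$. With \eqref{tensor}, this gives
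\[
\cE_G^{d,\lambda(V)}(\pt^V)\cong\cL_{\lambda(V)}\otimes\bigotimes_i\chi_i^*\Theta^{-1}.
\]
This line bundle has $c_1=0$ by Proposition \ref{looij}. The ordinary Thom class of $V$ restricts to the suspension class, so the restriction of the line bundle to the zero section is $\cE_1^d(\pt^V)$. Now apply Lemma \ref{rigid}.

(2) Let $u$ be the section given by (1) for a maximal torus $T$. The normaliser of $T$ preserves the orientation of $V$, and every automorphism of a twist on a point is homotopic to the identity. So $u$ is $W$-invariant, by uniqueness. By Proposition \ref{weyl}, it freely generates $\cE_G^{*,\lambda(V)}(\pt^V)$ over $\cO^*_{E_G}=(\iota_*\cO^*_{E_T})^W$. Furthermore,
\[
H^p(E_G;\cO^0)=H^p(E_T;\cO^0)^W\cong\big(\textstyle\bigwedge^p\Lie(T)_\C^*\big)^W\otimes\cO(\HH).
\]
An exterior form which is invariant under a reflection is killed by contraction with the corresponding coroot. The coroots span $\Lie(T)$, so this group vanishes for $p>0$. The hypercohomology spectral sequence now shows that $\bE_G^{\lambda(V)}(\pt^V)(E_G)\to\bE_1(\pt^V)(\HH)$ is an equivalence. Taking homotopy fixed points for $\SL$ gives (2).
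\end{proof}

\begin{theorem}\label{thom}
There is a unique way to assign a class $u_V\in\Ell_G^{d,\lambda(V)}(X^V)$ to every compact Lie group $G$ and every spin $G$-bundle $V\to X$ of rank $d$, such that the classes are
\begin{enumerate}
\item natural under pullback and change of groups;
\item multiplicative under direct sums; and
\item equal to the suspension class when $G=1$ and $X=\pt$.
\end{enumerate}
For every twist $\alpha$, multiplication by $u_V$ is an $\SL$-equivariant equivalence
\[
\bE_G^\alpha(X)[-d]\longrightarrow\bE_G^{\alpha+\lambda(V)}(X^V).
\]
\end{theorem}

\begin{proof}
Let $d\geq3$, so that $\Spin(d)$ is simply connected. By Lemma \ref{univ}(2), conditions (1) and (3) determine a unique class for its standard representation. For general $V$ we have maps
\[
(G,X)\longleftarrow(G\times\Spin(d),Q)\longrightarrow(\Spin(d),\pt),
\]
and the first is an equivalence of quotient stacks. By Proposition \ref{formal}(3), the universal class thus determines $u_V$, and these classes satisfy (1).

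It suffices to check (2) for the group $\Spin(d)\times\Spin(d')$ acting on a point. There the identification $\lambda(V\oplus V')\simeq\lambda(V)+\lambda(V')$ is unique up to homotopy, as $H^3$ of the classifying space vanishes, and (2) follows from Lemma \ref{univ}(2). In the same way, adding a trivial summand suspends $u_V$. For $d<3$ we therefore can, and must, define $u_V$ by desuspending $u_{V\oplus\R^4}$.

For the last assertion we may assume that $d\geq3$. Let $\mathcal F$ be the set of closed subgroups of $G$ which are topologically generated by a commuting pair. Each $S^\flat$ is a product of a torus and two finite cyclic groups, so the image of any $\psi\colon S^\flat\to G$ lies in $\mathcal F$. By attaching cells, choose a $G$-CW complex $X'$ with isotropy in $\mathcal F$ and a map $X'\to X$ which is a weak equivalence on $A$-fixed points for all $A\in\mathcal F$. The induced maps of disk and sphere bundles have the same property. By \eqref{orb}, we may therefore replace $X$ by $X'$.

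By Proposition \ref{formal}(1) we may now take $X=G/A$ with $A\in\mathcal F$, and by Proposition \ref{formal}(3) we may take $G=A$ and $X=\pt$. Then $V$ is given by a homomorphism $A\to\Spin(d)$. By Borel's theorem it factors through a maximal torus $T$.

Let $h$ be a pair in $A$, with image $\bar h$ in $T$. By Lemma \ref{univ}(1) and Theorem \ref{local}, the germ at $\bar h$ of the Thom class for $T$ is a unit times the ordinary Thom class of $V^{\bar h}=V^h$. By Remark \ref{natural}, the same is true of the germ of $u_V$ at $h$. So on stalks of cohomology our map is, up to a unit, the ordinary Thom isomorphism for $V^h$ with coefficients in a flat lift of $\alpha$, tensored with $\cO^*$. It is therefore an equivalence.
\end{proof}

A null-homotopy of $\lambda(V)$ thus gives an untwisted Thom isomorphism. More generally, let $V$ and $V'$ be any real $G$-bundles, of ranks $d$ and $d'$. A \emph{string structure} on $V-V'$ consists of a $G$-bundle $V''$, spin structures on $V\oplus V''$ and $V'\oplus V''$, and a homotopy $\lambda(V\oplus V'')\simeq\lambda(V'\oplus V'')$.

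\begin{corollary}
For every compact Lie group $G$, a string structure on $V-V'$ determines an equivalence $\bE^\alpha_G(X^V)[d]\simeq\bE^\alpha_G(X^{V'})[d']$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thom} to $V'\oplus V''$ over the pair $X^V$, and to $V\oplus V''$ over the pair $X^{V'}$. The string structure identifies the two targets.
\end{proof}

It remains to identify the underlying nonequivariant orientation. Let $\sigma$ and $\wp$ be the Weierstrass functions of the lattice $\Z t_1+\Z t_2$. For a finite complex $X$, Theorem \ref{local} gives $\cE_1^*(X)=H^*(X;\C)\otimes\cO^*_\HH$.

\begin{proposition}\label{witten}
Let $G=1$, and let $V$ be a spin bundle over a finite complex, with a null-homotopy of $\lambda(V)$. Let $\mathrm{Th}_V$ be its ordinary Thom class and $\pm x_i$ its formal roots. Then the section defined by $u_V$ is $\mathrm{Th}_V\prod_i\sigma(x_i)/x_i$.
\end{proposition}

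\begin{proof}
We first trivialise all twists near the trivial pair $h$, for all groups at once. There $K_h=\T^2\times G$, $P=X_{hG}$ and $B=B\T^2\times P$. The map $\theta$ is $C^*(P;\Z)$-linear, so $\theta(\alpha)=\alpha\,\theta(1)$. The cocycle $\theta(1)$ is pulled back from the case $P=\pt$, where its class lies in
\[
H^{-3}\big(\Q[t_1^{\pm1},t_2^{\pm1}]/C^*(B\T^2;\Z)\big)=0.
\]
A choice of null-homotopy makes $0$ a flat lift of every $\alpha$, naturally and additively. We use these lifts in Theorem \ref{local}.

The Euler class of a torus representation, that is, the restriction of its Thom class to the origin, is now a germ of a function. Let $f(x)=x^2+\cdots$ be the Euler class of the representation $\C\oplus\C$ of $\T$. The representations $2\C_{x+y}\oplus2\C_{x-y}$ and $4\C_x\oplus4\C_y$ of a torus of rank two have the same class $\lambda$. So for fixed $(t_1,t_2)$, the ratio
\[
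f(x+y)f(x-y)/f(x)^2f(y)^2
\]
of their Euler classes is the germ of a meromorphic function on the square of the elliptic curve. By the proof of Lemma \ref{univ}(1), it has the same divisor as
\[
(\wp(x)-\wp(y))^2=\sigma(x+y)^2\sigma(x-y)^2/\sigma(x)^4\sigma(y)^4.
\]
Put $g=\log(f/\sigma^2)$, with $g(0)=0$. It follows that $g(x+y)+g(x-y)=2g(x)+2g(y)$. Setting $y=x$ shows that $g(x)=cx^2$, where $c$ depends only on $(t_1,t_2)$.

For a spin representation $V=\bigoplus\C_{\chi_i}$ of a torus, the square of the Euler class is $\prod f(\chi_i)$, by multiplicativity. Since $u_V/\mathrm{Th}_V$ equals $1$ at the origin, we get
\[
u_V=\mathrm{Th}_V\,e^{c\lambda(V)}\prod_i\sigma(\chi_i)/\chi_i.
\]
By Proposition \ref{weyl} the formula holds for the standard representation of $\Spin(2n)$, $n\geq2$. By suspension and naturality it holds for every spin bundle over a finite complex. A null-homotopy of $\lambda(V)$ respects our trivialisations, by naturality, and it makes the exponential factor equal to $1$.
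\end{proof}

\section{Comparison with the theory of Lurie and Gepner--Meier}\label{s8}

In this last section we show that the double loop space produces an oriented derived elliptic curve, and that the associated cohomology theory is ours.

Let $R=R(\T^2,\HH)=\cO(\HH)[t_2^{\pm1}]$, and let $\sE$ be the Weierstrass cubic over $\cO(\HH)$ of the lattice $\Z\tau+\Z$. For an $R$-algebra $R'$, the points of $\sE$ with values in $\Omega^\infty R'$ form a connective $\Z$-module $\sE(R')$. A \emph{preorientation} is a map $\Z[2]\to\sE(R)$. It is an \emph{orientation} if its class generates $\pi_2\sE(R)=\Lie(\sE)\otimes H^{-2}(R)$.

\begin{definition}[\cite{Lu}, {\cite[\S3]{GM}}]
For a space $B$, put $D(B)=\Omega^\infty(C^*(B;\Z)[2])$. Given a preorientation, let $\sE_A(R')$ be the space of maps $D(BA)\to\sE(R')$ under $D(\pt)=\Z[2]$. This is functorial in $BA\in\Orb$, and it is represented by the base change to $R$ of the scheme $\Hom(\hat A,\sE)$. For an orbispace $\cY$, put
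\[
\GM(\cY):=\varprojlim_{BA\to\cY}\Gamma(\sE_A,\cO).
\]
(The noetherian convention of \cite{GM} plays no part in this definition.)
\end{definition}

\begin{theorem}\label{gm}
There is an orientation of $\sE$ for which there is an equivalence of $R$-algebras
\[
\GM([X/G])\simeq\bE_G(X)(E_G),
\]
natural in the compact Lie group $G$ and the $G$-space $X$.
\end{theorem}

\begin{proof}
The functions $\sigma^3\wp$, $\sigma^3\wp'$ and $\sigma^3$ on $\HH\times\C$ are holomorphic and have no common zero. By Theorem B they generate the unit ideal, so they define a point $w$ of $\sE$ over $\cO(\HH\times\C)$. The identities $w(z+z')=w(z)+w(z')$ and $w(1)=w(\tau)=0$ hold at every complex point. Since $\sE$ is separated, they hold over the rings of holomorphic functions.

Let $R'=R(S,U)$, in the model of Proposition \ref{model}. By Taylor's formula, holomorphic functions on $\HH\times\C^k$ can be evaluated on $k$-tuples in $Z^0(R'\otimes\Omega_n)$. So $x\mapsto w(x/t_2)$ is a natural homomorphism of simplicial abelian groups
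\[
Z^2(R'\otimes\Omega_\bullet)\longrightarrow\sE(Z^0(R'\otimes\Omega_\bullet))
\]
which kills $t_1$ and $t_2$. On realisations it gives a map $\Omega^\infty(R'[2])/\Z^2\to\sE(R')$.

The classes $t_1,t_2$ also give a cofiber sequence $\Z^2\to D(BS)\to D(BS^\flat)$, as one checks on homotopy groups. By Proposition \ref{model}(2) we obtain maps
\begin{equation}\label{point}
D(BS^\flat)\longrightarrow\sE(R(S,U)),
\end{equation}
natural in $(S,U)\in\cT'$. At the terminal object $(\T^2,\HH)$, this is a preorientation. Its class is $dw(\partial_z)\otimes t_2^{-1}$, so it is an orientation.

For every $(S,U)$, the map \eqref{point} is now a point of $\sE_{S^\flat}(R(S,U))$. Evaluation at these points gives a natural algebra map
\begin{equation}\label{char}
\GM(\cY)\longrightarrow\varprojlim_{S,\ p\in L^2\cY(S)}R(S,\HH_S).
\end{equation}
For $\cY=[X/G]$ the target is $\bE_G(X)(E_G)$, since $\HH_S$ is Stein. Both sides take colimits of orbispaces to limits. So it suffices to prove that \eqref{char} is an equivalence for $\cY=[\pt/A]$ with $A$ abelian.

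The scheme $\mathsf Y=\Hom(\hat A,\sE)$ is a finite disjoint union of powers of $\sE$, since the torsion points of $\sE$ are defined over $\cO(\HH)$. Its complex points over $\HH$ form the manifold $E_A$, where $(\tau,h)$ corresponds to $\chi\mapsto w(\tau\chi(h_1)+\chi(h_2))$. Under this identification, the point of $\mathsf Y$ given by $p$ and \eqref{point} is the map $q_p\colon\HH_S\to E_A$.

Cover $\sE$ by its standard affine charts, and $\mathsf Y$ by their products. Let $\mathsf W$ be an intersection of members of this cover. The corresponding open set $\mathsf W^{an}\subset E_A$ is Stein. Over $U=q_p^{-1}(\mathsf W^{an})$, our point factors through $\mathsf W$, because the homogeneous coordinates inverted on $\mathsf W$ have no zeros on $U$. So \eqref{char} is the limit of a map of finite \v Cech diagrams. By Theorems \ref{borel} and \ref{local}, on the cohomology of each term this map is the inclusion
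\[
\cO(\mathsf W)[t_2^{\pm1}]\longrightarrow\cO(\mathsf W^{an})[t_2^{\pm1}].
\]

On the second pages of the two \v Cech spectral sequences, we therefore get the maps $H^i(\mathsf Y;\cO)\to H^i(E_A;\cO)$, with $t_2^{\pm1}$ adjoined. Both of these groups are finite free $\cO(\HH)$-modules whose formation commutes with restriction to a fiber. The map is an isomorphism on every fiber by GAGA. Its determinant is thus a holomorphic function without zeros, so the map is an isomorphism. Hence \eqref{char} is an equivalence.
\end{proof}

\end{document}
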